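\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bp}{\mathbf p}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\title[The center at an arbitrary root of unity]{The center of a quantized enveloping algebra at an arbitrary root of unity, in arbitrary characteristic}
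\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit basis of the center of the De Concini--Kac--Procesi quantum group at a root of unity of any order, over any integral domain, for any Cartan lattice and any bicharacter twist. For the weight lattice we deduce that the center is the tensor product of the Frobenius and Harish-Chandra centers over their intersection. This removes the restrictions on the ground field and on the order from Tanisaki's theorem. The same holds for the even part algebra, as Losev, Tsymbaliuk and Vu expected in positive characteristic. For lattices between the root and weight lattices we determine exactly when this description holds. Over an algebraically closed field we show that the centers of these algebras are normal and Gorenstein, and that the Azumaya locus is the smooth locus.
\end{abstract}

\maketitle

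\section{Introduction}

\subsection{Known results}
Consider a quantized enveloping algebra of De Concini--Kac type at a root of unity $\zeta$ of order $\ell$. Let $r$ be the order of $\zeta^2$, and let $d\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. The center $Z$ contains the Frobenius center $Z_\Fr$ and the Harish-Chandra center $Z_\HC$. The quantum analogue of Veldkamp's theorem is the statement
\begin{equation}\tag{V}
Z_\Fr\otimes_{Z_\Fr\cap Z_\HC}Z_\HC\longrightarrow Z\quad\text{is an isomorphism.}
\end{equation}
The best previous results known to us are the following.

\begin{itemize}
\item De Concini, Kac and Procesi \cite{DKP1} proved (V) over $\C$, for the weight lattice and for $\ell$ odd and prime to $d$. De Concini and Maffei \cite[\S5]{DM} extended their description of the center to reductive groups. In the setting of \cite{DKP1}, the Azumaya locus contains the points over regular conjugacy classes \cite{DKP2} and equals the smooth locus \cite{BG}.
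\item Tanisaki \cite[Theorem 5.4]{Ta}, using work of Beck \cite{Be}, proved (V) over $\C$, for the weight lattice and for all $\ell$ with $r>d$. He also described $\Spec Z$ as a fiber product and computed the PI degree.
\item Losev, Tsymbaliuk and Vu \cite{LTV} introduced the \emph{even part algebra}. For it they proved (V), a fiber product description, and the Azumaya property over regular elements. These results assume characteristic $0$ and exclude very small orders. They write in \cite[\S1.3]{LTV} that they believe the description of the center remains true in positive characteristic. They also note in \cite[\S1.2]{LTV} that, for the usual form at even roots of unity, they know of no result on the Azumaya locus in the literature.
\end{itemize}

\subsection{Setting}
Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_n$, fundamental weights $\omega_i$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Put $\rho=\sum\omega_i$. Normalize $(\alpha,\alpha)=2$ for short roots, and put $d_\alpha=(\alpha,\alpha)/2$ and $\alpha^\vee=\alpha/d_\alpha$. A subscript $i$ abbreviates $\alpha_i$.

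Let $\mathbf U$ be the quantized enveloping algebra over $\mathbb Q(q)$ with generators $e_i,f_i,K_\lambda$ $(\lambda\in P)$. Put $q_\alpha=q^{d_\alpha}$. We use the conventions of \cite{Ja} for the Hopf structure and the braid operators $T_i$. In particular,
\begin{gather*}
K_\lambda e_i=q^{(\lambda,\alpha_i)}e_iK_\lambda,\qquad
[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
T_ie_i=-f_iK_i,\quad T_if_i=-K_i^{-1}e_i,\\
\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i .
\end{gather*}
Fix a reduced expression $w_\circ=s_{i_1}\cdots s_{i_N}$ of the longest element. Extend the word by $i_{N+k}=i_k^*$, where $\alpha_{i^*}=-w_\circ\alpha_i$. Put
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}\qquad(k\le 2N).
\]
Then $\beta_1,\dots,\beta_N$ are the positive roots and $\beta_{N+k}=-\beta_k$. For $k\le N$ let $e_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}e_{i_k}$, and define $f_{\beta_k}$ likewise. Put $a_\beta=(q_\beta-q_\beta^{-1})e_\beta$ and $b_\beta=(q_\beta-q_\beta^{-1})f_\beta$, and
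\[
x_k=a_{\beta_k},\quad x_{N+k}=b_{\beta_k}K_{\beta_k}\quad(k\le N),\qquad
x^{\bp}=x_{2N}^{p_{2N}}\cdots x_1^{p_1}\quad(\bp\in\N^{2N}).
\]
Let $\A=\Z[q^{\pm1}]$. The elements $x^\bp K_\lambda$ are an $\A$-basis of a subalgebra $\cU\subset\mathbf U$, the De Concini--Procesi form (Lemma~\ref{form}).

\emph{Throughout, $R$ is any integral domain and $\zeta\in R^\times$ has any finite order $\ell\ge1$.} Put $U=R\otimes_\A\cU$, where $q\mapsto\zeta$. For $R=\C$ this is the algebra studied in \cite{Ta}.

The algebra $U$ is graded by the weight $\wt\in Q$, with $\wt x_k=\beta_k$. It is also graded by a \emph{class} in $P/2Q$, where $e_i,f_i,K_\lambda$ have classes $0,\alpha_i,\lambda$. Every $x_k$ has class $0$. So for each lattice $2Q\subset\Lambda\subset P$, the elements $x^\bp K_\lambda$ with $\lambda\in\Lambda$ span a subalgebra $U^\Lambda$. For $Q\subset\Lambda$ this is the usual quantum group with Cartan lattice $\Lambda$. Given a bicharacter $\sigma:Q\times Q\to R^\times$, let $U^{\Lambda,\sigma}$ be $U^\Lambda$ with the product
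\[
u*v=\sigma(\wt u,\wt v)\,uv .
\]
Products written without $*$ are taken in $U$.

Orient the Dynkin diagram. Define $\sigma_0(\alpha_i,\alpha_j)=\zeta^{(\alpha_i,\alpha_j)}$ if $i\to j$, and $\sigma_0(\alpha_i,\alpha_j)=1$ otherwise. Put $U^\ev=U^{2P,\sigma_0}$. Whenever the even part algebra of \cite{LTV} is defined, it is identified with $U^\ev$ by $\tilde E_i\mapsto e_i$, $\tilde F_i\mapsto K_i^{-1}f_i$, $K^\mu\mapsto K_\mu$; see the presentation in \cite[\S2.1]{Vu}.

Let $\ell_\alpha$ and $r_\alpha$ be the orders of $\zeta^{d_\alpha}$ and $\zeta^{2d_\alpha}$. We write $\zeta^{(\gamma,\Lambda)}=1$ if $\zeta^{(\gamma,\mu)}=1$ for all $\mu\in\Lambda$. We use the $W$-stable lattices
\begin{align*}
Q'&=\{\gamma\in Q:\zeta^{(2\gamma,P)}=1\}=\textstyle\bigoplus\Z r_i\alpha_i,&
P'&=\{\lambda\in P:\zeta^{(2\lambda,Q)}=1\}=\textstyle\bigoplus\Z r_i\omega_i,\\
Q''&=\{\gamma\in Q:\zeta^{(\gamma,P)}=1\}=\textstyle\bigoplus\Z \ell_i\alpha_i,&
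P''&=\{\lambda\in P:\zeta^{(\lambda,Q)}=1\}=\textstyle\bigoplus\Z \ell_i\omega_i .
\end{align*}
Note that $P''\cap 2P=2P'$. The vectors $\alpha'=r_\alpha\alpha$ form a root system $\Phi'$, equal to $r\Phi$ or $r\Phi^\vee$. Its root and weight lattices are $Q'$ and $P'$.

Quantum traces give an injective homomorphism $t:R[P]^W\to Z(U)$ whose image is spanned by the specializations of central elements of $\cU$ (Section~\ref{sec:filt}). Let $t_i$ be the image of the $i$th fundamental character. Put
\[
y_k=x_k^{r_{i_k}},\quad y^\bp=y_{2N}^{p_{2N}}\cdots y_1^{p_1},\quad
P_1=\Big\{c=\sum c_i\omega_i:0\le c_i<r_i\Big\},\quad t^c=\prod_i t_i^{c_i}.
\]
Let $C$ be the span of all $y^\bp K_\lambda$ with $\lambda\in P$. For $A=U^{\Lambda,\sigma}$ define
\[
Z_\Fr(A)=C\cap Z(A),\qquad Z_\HC(A)=t(R[P]^W)\cap A .
\]
For $A=U$ only terms with $\lambda\in P'$ occur in $Z_\Fr(A)$, and these are the two subalgebras of \cite{Ta}.

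\subsection{Results}

\begin{thm}\label{A}
The center of $A=U^{\Lambda,\sigma}$ is a free $R$-module. A basis consists of the elements $y^\bp K_\lambda t^c$, with $\bp\in\N^{2N}$, $\lambda\in P$ and $c\in P_1$, for which $\gamma=\wt y^\bp$ satisfies
\begin{equation}\label{cond}
\lambda-2c\in\Lambda,\qquad \zeta^{(\gamma,\Lambda)}=1,\qquad
\zeta^{(\lambda+\gamma,\alpha)}\sigma(\gamma,\alpha)=\sigma(\alpha,\gamma)\quad\text{for all }\alpha\in Q .
\end{equation}
\end{thm}

\begin{thm}\label{B}
\textup{(i)} Let $A=U^{\Lambda,\sigma}$ with $2P\subset\Lambda$; for example $A=U$ or $A=U^\ev$. Then \textup{(V)} holds. Moreover $Z(A)$ is free over $Z_\Fr(A)$ with basis $\{t^c\}_{c\in P_1}$, and $Z_\Fr(A)\cap Z_\HC(A)=t(R[P']^W)$.

\textup{(ii)} Let $A=U^\Lambda$ with $Q\subset\Lambda\subset P$. Then \textup{(V)} holds if and only if $r=1$ or $2rP\subset\Lambda$. In all other cases $Z_\Fr(A)$ and $Z_\HC(A)$ do not generate $Z(A)$.
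\end{thm}

For the root lattice and $r>1$, (V) therefore fails exactly in type $A_n$ with $(n+1)\nmid 2r$, in type $D_n$ with $n$ and $r$ odd, and in type $E_6$ with $3\nmid r$.

Let $G'$ be the simply connected Chevalley group scheme over $R$ with root system $\Phi'$. Let $H'=\Spec R[P']$ be its maximal torus and $\Omega=\mathsf N^+\mathsf N^-H'$ its big cell. Write $H/W=\Spec R[P]^W$ and $H'/W=\Spec R[P']^W$. Let $\varphi:H/W\to H'/W$ be induced by $P'\subset P$. Let $\upsilon:G'\to H'/W$ be the Steinberg map, which pulls back the character of a Weyl module to its trace function.

Let $\widetilde H$ be the spectrum of $\bigoplus_{\lambda\in P''}RK_\lambda$. Map it to $H'$ by sending $\mu\in P'$ to $\zeta^{-(2\rho,\mu)}K_{-2\mu}$, and put $\widetilde\Omega=\Omega\times_{H'}\widetilde H$. The group $\Gamma=\operatorname{Hom}(Q'/Q'',\{\pm1\})$ lies in the adjoint torus of $G'$, so it acts on $\widetilde\Omega$ by conjugation on $\mathsf N^\pm$. It is trivial for odd $\ell$. Put
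\[
X=\Omega\times_{H'/W}H/W,\qquad Y=\widetilde\Omega\times_{H'/W}H/W .
\]

\begin{thm}\label{C}
There are isomorphisms of $R$-schemes
\[
\Spec Z(U^\ev)\cong X,\qquad \Spec Z(U)\cong(\widetilde\Omega/\Gamma)\times_{H'/W}H/W=Y/\Gamma .
\]
\end{thm}

\begin{thm}\label{D}
Let $R$ be an algebraically closed field of any characteristic.

\textup{(i)} Let $A=U^{\Lambda,\sigma}$ with $2\rho\in\Lambda$ and $\sigma$ of finite order. This includes $U^\ev$ and all $U^\Lambda$ with $Q\subset\Lambda$. Then $Z(A)$ is a normal Gorenstein domain, and the Azumaya locus of $A$ is the smooth locus of $\Spec Z(A)$.

\textup{(ii)} The PI degree of $U^\ev$ is $\prod_{\alpha>0}r_\alpha$. For $Q\subset\Lambda$, the PI degree of $U^\Lambda$ is $m_\Lambda\prod_{\alpha>0}r_\alpha$, where $m_\Lambda=[\Lambda:\Lambda\cap(2P+P'')]$.

\textup{(iii)} A closed point $(g,s)\in X$ lies in the Azumaya locus of $U^\ev$ if and only if
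\begin{equation}\label{trans}
\operatorname{im}d\upsilon_g+\operatorname{im}d\varphi_s=T_{\upsilon(g)}(H'/W).
\end{equation}
This holds whenever $g$ is regular.

\textup{(iv)} A closed point of $Y$ maps to the Azumaya locus of $U$ if and only if its stabilizer in $\Gamma$ is trivial and its image in $X$ satisfies \eqref{trans}.
\end{thm}

\subsection{What is new, and what is borrowed}
Theorems \ref{B}(i) and \ref{C} extend the main theorem of \cite{Ta} from $\C$ to every integral domain, including $\Z[\zeta]$ and fields of bad characteristic. They also cover the orders with $r\le d$. For $U^\ev$ they prove the statement expected in \cite{LTV}, with no restriction on the characteristic or the order. Theorem \ref{A} treats all lattices and twists in this generality, and Theorem \ref{B}(ii) gives the exact range of validity of (V) among the usual lattices. As far as we know, Theorem \ref{D}(iv) is new for even $\ell$ already over $\C$.

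We use a version of the filtration of De Concini and Kac \cite{DK}. Leading terms of central elements for such a filtration were used by Caldero \cite{Ca}. Song and Zhang \cite{SZ} compared leading terms with the center of an associated graded algebra to find the centers of $\imath$quantum groups at odd roots of unity over $\C$. We use the same principle. Here Lemma~\ref{key}, a computation along the doubled word $i_1,\dots,i_{2N}$, makes it work for all orders, lattices and twists. It works integrally because the leading coefficients are units.

Sections \ref{sec:B} and \ref{sec:C} rebuild the part of Lusztig's quantum Frobenius \cite[Ch.~35]{Lu} that we need, with no condition on $\ell$. Section \ref{sec:D} follows the strategy of Brown and Goodearl \cite{BG}, and checks its hypothesis on the graded algebra as in Tikaradze \cite{Ti}. No earlier result on centers at roots of unity is used.

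\section{The integral form and its filtration}\label{sec:filt}

We write $u\doteq v$ if $u$ is a unit multiple of $v$. Units are taken in $\A$, or in the ring to which $\A$ has been specialized.

\subsection{Standard facts at generic $q$}
Let $\mathbf U^+$ and $\mathbf U^-$ be generated by the $e_i$ and the $f_i$ respectively. Let $\cL^\pm\subset\mathbf U^\pm$ be the $\A$-algebras generated by the divided powers $e_i^{(m)}$, respectively $f_i^{(m)}$. Write $\A[Q]$ for the span of the $K_\mu$ with $\mu\in Q$. For $\bm\in\N^N$ put $e^{(\bm)}=e_{\beta_N}^{(m_N)}\cdots e_{\beta_1}^{(m_1)}$. Define $f^{(\bm)}$, $a^\bm$ and $b^\bm$ in the same order.

\smallskip\noindent
(F1) The $e^{(\bm)}$ and the $f^{(\bm)}$ are $\A$-bases of $\cL^+$ and $\cL^-$ \cite[Ch.~41]{Lu}. The algebras $\cL^\pm\A[Q]$ are Hopf algebras over $\A$.

\smallskip\noindent
(F2) The Drinfeld pairing $\tau$ between the Borel parts satisfies
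\[
\tau(u,vv')=\sum\tau(u_{(1)},v)\tau(u_{(2)},v'),\qquad
\tau(uu',v)=\sum\tau(u',v_{(1)})\tau(u,v_{(2)}),
\]
and $\tau(Su,Sv)=\tau(u,v)$. For $u\in\mathbf U^+$ and $v\in\mathbf U^-$ one has $\tau(uK_\mu,vK_\nu)=q^{-(\mu,\nu)}\tau(u,v)$ and
\begin{equation}\label{double}
uv=\sum\tau(u_{(1)},v_{(1)})\,\tau(u_{(3)},Sv_{(3)})\,v_{(2)}u_{(2)}.
\end{equation}
See \cite[\S2.1]{Ta0}. By \cite[8.29--8.30]{Ja},
\begin{equation}\label{dual}
\tau(a^\bm,f^{(\bn)})=\tau(e^{(\bm)},b^\bn)=\delta_{\bm,\bn}\prod_k(-1)^{m_k}q_{i_k}^{m_k(m_k-1)/2}.
\end{equation}

\smallskip\noindent
(F3) For $j<k\le N$, the element $e_{\beta_j}e_{\beta_k}-q^{(\beta_j,\beta_k)}e_{\beta_k}e_{\beta_j}$ is a $\mathbb Q(q)$-combination of ordered monomials in $e_{\beta_{j+1}},\dots,e_{\beta_{k-1}}$. The same holds with $f$ in place of $e$ \cite{LS}, \cite[\S9]{DP}.

\smallskip\noindent
(F4) Let $V(\lambda)$ be the simple module of dominant highest weight $\lambda$, with highest weight vector $v_+$. The operators $T_i^{\pm1}$ act on it, satisfy $T_i(uv)=T_i(u)T_i(v)$, and preserve the $\cL^\pm$-stable lattice $\cL^-v_+$. Let $v$ have weight $\mu$ and put $m=(\mu,\alpha_i^\vee)$. Then $T_iv\doteq f_i^{(m)}v$ if $e_iv=0$, and $T_iv\doteq e_i^{(-m)}v$ if $f_iv=0$ \cite[Ch.~8]{Ja}.

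\smallskip\noindent
(F5) Let $V$ be a finite-dimensional weight module, with weight projectors $1_\mu$. Let $\Theta$ be the canonical element of $\tau$ in the completion of $\mathbf U^-\otimes\mathbf U^+$, and put $\cK=\sum_\mu K_{-\mu}\otimes1_\mu$. The square of the braiding is $\Theta\cK\Theta_{21}\cK$ \cite[Ch.~7]{Ja}. Its partial quantum trace
\[
t_V=(\mathrm{id}\otimes\Tr_V)\big(\Theta\cK\Theta_{21}\cK\,(1\otimes K_{-2\rho})\big)
\]
is central \cite{Dr}. The map $\ch V\mapsto t_V$ extends to an algebra isomorphism $t:\mathbb Q(q)[P]^W\to Z(\mathbf U)$. This is the quantum Harish-Chandra theorem \cite{Ta0}, \cite[\S3.1]{Ta}.

\smallskip
We expand $t_V$ in our basis. For $k\le N$ put $\xi_k=f_{\beta_k}$ and $\xi_{N+k}=K_{\beta_k}^{-1}e_{\beta_k}$. Put
\[
\xi_k^{[p]}=(-1)^pq_{i_k}^{-p(p-1)/2}\,\xi_k^p/[p]_{q_{i_k}}!,\qquad
\xi^{[\bp]}=\xi_{2N}^{[p_{2N}]}\cdots\xi_1^{[p_1]} .
\]
Formula \eqref{dual} gives $\Theta$ explicitly, and $\cK^{-1}(b_\beta\otimes e_\beta)\cK=b_\beta K_\beta\otimes K_\beta^{-1}e_\beta$. Hence $\Theta\cK\Theta_{21}\cK=\cK\big(\sum_\bp x^\bp\otimes\xi^{[\bp]}\big)\cK$. Only terms with $\wt x^\bp=0$ contribute to the trace, so
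\begin{equation}\label{tV}
t_V=\sum_{\mu,\bp}q^{-(2\rho,\mu)}\,\Tr_V\big(\xi^{[\bp]}1_\mu\big)\;x^\bp K_{-2\mu}.
\end{equation}
By (F4) the coefficients lie in $\A$.

\subsection{The integral form}
The next lemma is due to De Concini and Procesi \cite{DP}. We give a proof to show that it holds over $\Z[q^{\pm1}]$. Let $\cU^+$ and $\cU^-$ be the $\A$-spans of the $a^\bm$ and of the $b^\bm$.

\begin{lem}\label{form}
The modules $\cU^\pm$ and $\cU$ are subalgebras, independent of the reduced word. The algebras $\cU^\pm\A[Q]$ are stable under $\Delta$. Each $T_i$ is an automorphism of $\cU$, and it preserves $U^{2P}$.
\end{lem}

\begin{proof}
By (F1) and \eqref{dual}, $\cU^\pm$ is the lattice dual to $\cL^\mp$ under $\tau$. So it is independent of the word. Since $\cL^\mp\A[Q]$ is closed under coproduct and product, (F2) shows that $\cU^\pm\A[Q]$ is closed under product and coproduct.

Let $u\in\cU^+$ and $v\in\cU^-$. Since $\cU^-\subset\cL^-$, all values of $\tau$ in \eqref{double} lie in $\A$. Thus $\cU=\sum_\lambda\cU^-K_\lambda\,\cU^+$ is a subalgebra.

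Choose the word with $i_1=i$. Then $(i_2,\dots,i_N,i^*)$ is also a reduced word for $w_\circ$, and its last root vectors are $a_i$ and $b_i$ \cite[8.20]{Ja}. So $T_i$ maps the root vectors of the second word to $a_{\beta_k},b_{\beta_k}$ $(k\ge2)$, $-b_iK_i$ and $-K_i^{-1}a_i$. Together with the $K_\lambda$, these generate $\cU$. Hence $T_i\cU=\cU$. Finally, the formulas for $T_i$ on generators show that it sends class $\nu$ to class $s_i\nu$.
\end{proof}

\subsection{Leading terms}
Put $\hgt\bp=\sum_kp_k|\hgt\beta_k|$. Order $\N^{2N}$ by comparing $(\hgt\bp,p_1,\dots,p_{2N})$ lexicographically. We call $x^{\bp}K_\nu$ \emph{lower} than $x^{\bp'}K_{\nu'}$ if $\bp$ precedes $\bp'$. For $1\le j<k\le2N$ we have
\begin{equation}\label{rel}
x_jx_k=q^{(\beta_j,\beta_k)}x_kx_j+\text{an $\A$-combination of lower terms}.
\end{equation}
If $j$ and $k$ lie in the same half of the word, this follows from (F3). Otherwise, \eqref{double} shows that $a_\alpha$ and $b_\beta$ commute up to terms of smaller height, and the power of $q$ comes from the Cartan factor of $x_k$. The coefficients lie in $\A$ by Lemma~\ref{form}.

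\begin{lem}\label{lead}
For dominant $\lambda$ define $\bp(\lambda)\in\N^{2N}$ by $p(\lambda)_k=(\lambda,\alpha_{i_k}^\vee)$. Then $t_{V(\lambda)}$ is a unit multiple of $x^{\bp(\lambda)}K_{-2\lambda}$ plus lower terms.
\end{lem}

\begin{proof}
Write $\bp=(\bm,\bn)$ and $\bp(\lambda)=(\bm^0,\bn^0)$. The coefficient of $x^\bp K_{-2\mu}$ in \eqref{tV} is $\doteq\Tr(e^{(\bn)}f^{(\bm)}1_\mu)$. If it is nonzero, then $\hgt\bp\le2\hgt(\lambda-w_\circ\lambda)$. Equality holds only if $\mu=\lambda$ and $f^{(\bm)}v_+$ has the lowest weight.

Suppose that $m_j=m_j^0$ for all $j<k$. By (F4) and induction on $k$,
\[
f_{\beta_k}^{(m_k)}\cdots f_{\beta_1}^{(m_1)}v_+\doteq T_{i_1}\cdots T_{i_{k-1}}\big(f_{i_k}^{(m_k)}v_+\big).
\]
This vanishes if $m_k>m_k^0$, and it is $\doteq T_{i_1}\cdots T_{i_k}v_+$ if $m_k=m^0_k$. So $\bm^0$ is the lexicographically largest $\bm$ with $f^{(\bm)}v_+\neq0$. Moreover $f^{(\bm^0)}v_+\doteq v_-$, where $v_-=T_{i_1}\cdots T_{i_N}v_+$ is a lowest weight vector.

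Since $-(w_\circ\lambda,\alpha_{i_k}^\vee)=n_k^0$, the same argument shows that $\bn^0$ is the largest $\bn$ with $e^{(\bn)}v_-\ne0$. It also gives $e^{(\bn^0)}v_-\doteq(T_{i_1}\cdots T_{i_N})^2v_+$. This is $\doteq v_+$, because the $T_i$ are automorphisms of a lattice whose $\lambda$-weight space is $\A v_+$.
\end{proof}

Put $\deg\bp=M^{2N}\hgt\bp+\sum_kM^{2N-k}p_k$. Choose the integer $M$ so large that each of the finitely many lower terms in \eqref{rel} and in $t_1,\dots,t_n$ has smaller degree than the corresponding leading term. Filter $\cU$ by the spans of the $x^\bp K_\lambda$ with $\deg\bp\le s$, for $s\in\N$.

By \eqref{rel} and induction on the degree, any word in the $x_k$ is a power of $q$ times the corresponding ordered monomial, modulo smaller degree. So this is an algebra filtration. Writing $\bar u$ for the symbol of $u$, we obtain the following.

\begin{prop}\label{gr}
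The algebra $\gr U$ has the basis $\bar x^\bp K_\lambda$ and the relations
\[
\bar x_j\bar x_k=\zeta^{(\beta_j,\beta_k)}\bar x_k\bar x_j\quad(j<k),\qquad
K_\lambda\bar x_k=\zeta^{(\lambda,\beta_k)}\bar x_kK_\lambda .
\]
Moreover $\bar t_i\doteq K_{-2\omega_i}\prod_{k:\,i_k=i}\bar x_k$. The same holds for $\gr\cU$, with $q$ in place of $\zeta$.
\end{prop}

In particular, the monomials in the $t_i$ have symbols that are unit multiples of distinct basis elements. With (F5) this gives $Z(\cU)=\A[t_1,\dots,t_n]$. It also shows that the specialized map $t:R[P]^W\to Z(U)$ is injective.

\subsection{Powers of root vectors}

\begin{lem}\label{skew}
For every $k$ and every weight vector $u\in U^{2P}$ we have $y_ku=\zeta^{(\wt y_k,\wt u)}uy_k$.
\end{lem}

\begin{proof}
Call a weight vector of $U^{2P}$ \emph{skew-central} if it has the property claimed for $y_k$. The $T_i$ preserve this property. For $k\le N$ we have
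\[
x_k=T_{i_1}\cdots T_{i_{k-1}}a_{i_k},\qquad x_{N+k}=-T_{i_1}\cdots T_{i_k}a_{i_k}.
\]
So it suffices to show that $a_i^s$ is skew-central, where $s=r_i$.

Since $\zeta^{2d_i}$ has order $s$, the intermediate Gaussian binomial coefficients vanish in $R$. After specialization we therefore have
\[
(\Delta\otimes1)\Delta(a_i^s)=a_i^s\otimes1\otimes1+K_i^s\otimes a_i^s\otimes1+K_i^s\otimes K_i^s\otimes a_i^s .
\]
Also $a_i^s=\prod_{j=1}^s(q_i^j-q_i^{-j})\,e_i^{(s)}$, and the scalar vanishes in $R$. Hence $\tau(a_i^s,v)$ and $\tau(a_i^s,Sv)=\tau(S^{-1}a_i^s,v)$ vanish in $R$ for all $v\in\cU^-\A[Q]$. Only the middle term contributes to \eqref{double}, and it gives $a_i^sv=va_i^s$ in $U$ for $v\in\cU^-$. The symmetric argument shows that $b_i^s$ commutes in $U$ with $\cU^+$.

We now check the required relation on generators of $U^{2P}$, using a word with $i_1=i$. For $K_{2\mu}$ and for $a_i$ it follows from $\zeta^{2d_is}=1$. For $b_\beta K_\beta$ it holds because $a_i^s$ commutes with $b_\beta$. For $2\le k\le N$, the element $u=T_i^{-1}a_{\beta_k}$ lies in $\cU^+$ and has weight $s_i\beta_k$. Since $T_i^{-1}a_i^s\doteq K_i^{-s}b_i^s$,
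\[
(T_i^{-1}a_i^s)\,u=\zeta^{-s(\alpha_i,s_i\beta_k)}u\,(T_i^{-1}a_i^s)=\zeta^{s(\alpha_i,\beta_k)}u\,(T_i^{-1}a_i^s).
\]
Applying $T_i$ gives the relation for $a_{\beta_k}$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{lem}\label{key}
Let $z=\bar x^{\bu}K_\nu\in\gr U$. Suppose there is a character $\chi:Q\to R^\times$ with $z\bar x_k=\chi(\beta_k)\bar x_kz$ for $1\le k\le 2N$. Then the residue of $u_k$ modulo $r_{i_k}$ depends only on $i_k$.
\end{lem}

\begin{proof}
For $0\le k\le2N$ define a character of $Q$ by
\[
\theta_k(\alpha)=\chi(\alpha)^{-1}\zeta^{(\alpha,\nu_k)},\qquad
\nu_k=\nu+\sum_{j\le k}u_j\beta_j-\sum_{j>k}u_j\beta_j .
\]
By Proposition~\ref{gr}, $z\bar x_k=\zeta^{(\beta_k,\,\nu_{k-1}+u_k\beta_k)}\bar x_kz$. So the hypothesis says that
\[
\theta_{k-1}(\beta_k)=\zeta^{-u_k(\beta_k,\beta_k)} .
\]
Consequently
\[
\theta_k(\alpha)=\theta_{k-1}(\alpha)\,\zeta^{2u_k(\alpha,\beta_k)}
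=\theta_{k-1}(\alpha)\,\theta_{k-1}(\beta_k)^{-(\alpha,\beta_k^\vee)}
=\theta_{k-1}(s_{\beta_k}\alpha).
\]
Since $s_{\beta_k}w_k=w_{k-1}$, induction gives $\theta_k\circ w_k=\theta_0$ for all $k$. Therefore
\[
\zeta^{-2d_{i_k}u_k}=\theta_{k-1}(w_{k-1}\alpha_{i_k})=\theta_0(\alpha_{i_k}).
\]
The right side depends only on $i_k$, and $\zeta^{2d_{i_k}}$ has order $r_{i_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Give $A$ and $Z(A)$ the filtrations induced from $U$. Consider $B=y^\bp K_\lambda t^c$ with $c\in P_1$. It has weight $\gamma=\wt y^\bp$ and, by \eqref{tV}, class $\lambda-2c$. By Proposition~\ref{gr},
\begin{equation}\label{symb}
\bar B\doteq\bar x^\bu K_{\lambda-2c},\qquad u_k=r_{i_k}p_k+c_{i_k}.
\end{equation}
Every index $i$ occurs in the word, so distinct triples $(\bp,\lambda,c)$ give distinct monomials. Hence the elements $B$ are linearly independent. By Lemma~\ref{skew},
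\[
Bx_k=\zeta^{(\lambda+\gamma,\beta_k)}x_kB,\qquad K_\mu B=\zeta^{(\mu,\gamma)}BK_\mu ,
\]
and $\bar B$ satisfies the same relations. So the three conditions $B\in Z(A)$, $\bar B\in Z(\gr A)$ and \eqref{cond} are equivalent.

Since $R$ is a domain, $Z(\gr A)$ is spanned by the basis monomials that it contains. Such a monomial, of weight $\gamma$, satisfies the hypothesis of Lemma~\ref{key} with $\chi(\alpha)=\sigma(\alpha,\gamma)/\sigma(\gamma,\alpha)$. By \eqref{symb} it is a unit multiple of some $\bar B$, and then $B\in Z(A)$.

Now let $0\ne z\in Z(A)$. Its symbol lies in $Z(\gr A)$. So we can subtract an $R$-combination of central elements $B$ from $z$ and lower its degree. Induction on the degree finishes the proof.
\end{proof}

The proof also shows that
\begin{equation}\label{grZ}
\gr Z(A)=Z(\gr A).
\end{equation}

We record \eqref{cond} in the two main cases. If $\sigma=1$ and $Q\subset\Lambda$, it reads
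\begin{equation}\label{cond1}
\lambda-2c\in\Lambda,\qquad\zeta^{(\gamma,\Lambda)}=1,\qquad\lambda\in P''.
\end{equation}
For $\gamma\in Q'$ and $\alpha\in Q$, a check on $\gamma=\alpha_i'$ and $\alpha=\alpha_j$ gives
\begin{equation}\label{sigma}
\sigma_0(\gamma,\alpha),\ \sigma_0(\alpha,\gamma)\in\{\pm1\},\qquad
\sigma_0(\gamma,\alpha)\,\sigma_0(\alpha,\gamma)=\zeta^{(\gamma,\alpha)} .
\end{equation}
Since $\wt y^\bp\in Q'$, for $A=U^\ev$ the conditions \eqref{cond} reduce to
\begin{equation}\label{cond2}
\lambda\in2P'.
\end{equation}

\section{Proof of Theorem \ref{B}}\label{sec:B}

The element $\zeta$ is a root of the $\ell$th cyclotomic polynomial. So $R$ is an algebra over the ring $R_0\subset\C$ of $\ell$th cyclotomic integers, and the numbers $r_\alpha,\ell_\alpha$ are the same for $R$, $R_0$ and $\C$. An identity with coefficients in $R_0$ may therefore be proved over $\C$.

Over $\C$, consider finite-dimensional $P$-graded modules for Lusztig's divided power algebra at $q=\zeta$. Let $L(\lambda)$ be the simple module with dominant highest weight $\lambda$. The Weyl module $\C\otimes_\A\cL^-v_+$ has $L(\lambda)$ as a composition factor once, and its other factors are $L(\mu)$ with $\mu<\lambda$. The $T_i$ act on all these modules, so their characters are $W$-invariant.

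Formula \eqref{tV} defines an element $t_V\in U$ for each such module $V$. It is additive in exact sequences, and it equals $t(\ch V)$ for Weyl modules. By induction on $\lambda$,
\begin{equation}\label{tL}
t_{L(\lambda)}=t(\ch L(\lambda)).
\end{equation}

\begin{lem}\label{weights}
If $\lambda\in P'$ is dominant, then all weights of $L(\lambda)$ lie in $\lambda+Q'$.
\end{lem}

\begin{proof}
Otherwise let $\mu$ be maximal among the weights outside $\lambda+Q'$. There is a nonzero vector $v=f_i^{(m)}v'$ of weight $\mu$ with $m>0$. By maximality, $v'$ has weight in $\lambda+Q'$. So $r_i\nmid m$. Hence $r_i>1$, the quantum integer $[m]$ is nonzero at $\zeta^{d_i}$, and $v=[m]^{-1}f_i^{(m-1)}f_iv'$. The weight of $f_iv'\neq0$ is outside $\lambda+Q'$, so $m=1$ by maximality.

Maximality also gives $e_iv'=0$. Thus $e_iv=[(\wt v',\alpha_i^\vee)]\,v'=0$, because $\wt v'\in P'$ and $r_i>1$. Suppose that $e_j^{(s)}v\neq0$ for some $s>0$. Then $s\alpha_j-\alpha_i\in Q'$ by maximality, so $j=i$ and $s\equiv1\pmod{r_i}$. But then $e_i^{(s)}v=[s]^{-1}e_i^{(s-1)}e_iv=0$. So all $e_j^{(s)}$ with $s>0$ kill $v$. This contradicts the simplicity of $L(\lambda)$.
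\end{proof}

\begin{lem}\label{inC}
We have $t(R[P']^W)\subset C$ and $t(R[P]^W)=\bigoplus_{c\in P_1}t(R[P']^W)\,t^c$.
\end{lem}

\begin{proof}
Conjugating a root $\beta$ to a simple root shows that $m\beta\in Q'$ if and only if $r_\beta\mid m$. Let $\lambda\in P'$ be dominant. By Lemma~\ref{weights}, $\xi_k^{[m]}$ acts as zero on $L(\lambda)$ unless $r_{i_k}\mid m$. So $t(\ch L(\lambda))\in C$ by \eqref{tV} and \eqref{tL}. By unitriangularity these characters form a $\Z$-basis of $\Z[P']^W$. This proves the first claim.

Let $o_\nu$ be the sum over the $W$-orbit of $\nu$ in $\Z[P]$. Every dominant weight is uniquely $\nu+c$ with $\nu\in P'$ dominant and $c\in P_1$. By unitriangularity, the products $o_\nu\prod_i(\ch V(\omega_i))^{c_i}$ form a basis of $\Z[P]^W$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) If $2P\subset\Lambda$, the conditions \eqref{cond} do not involve $c$. So $Z(A)=\bigoplus_cZ_\Fr(A)\,t^c$. By Lemma~\ref{inC}, $Z_\HC(A)=\bigoplus_ct(R[P']^W)\,t^c$ and $t(R[P']^W)\subset Z_\Fr(A)$. Comparing the two decompositions identifies the intersection and proves (V).

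(ii) If $r=1$, then $P_1=\{0\}$, so $Z(A)=Z_\Fr(A)$ and (V) is trivial. If $\Phi$ is not simply laced, then $2P\subset Q$ and (i) applies. So assume that $r>1$ and that $\Phi$ is simply laced. Then $P'=rP$ and $P''=\ell P$.

Suppose that $2rP\subset\Lambda$. We claim that \eqref{cond1} forces $\lambda\in\Lambda$. This is clear if $\ell=2r$. If $\ell=r$ is odd, then $2\lambda\in2rP\subset\Lambda$ and $r\lambda\in2rc+\Lambda=\Lambda$, which proves the claim. Hence
\[
Z(A)=\bigoplus_{c\in P_1,\ 2c\in\Lambda}Z_\Fr(A)\,t^c,\qquad
Z_\HC(A)=\bigoplus_{c\in P_1,\ 2c\in\Lambda}t(R[P']^W)\,t^c ,
\]
and (V) follows as in (i).

Suppose instead that $2\mu\notin\Lambda$ for some $\mu\in P'$. Then $\mu\notin Q$, so $\mu\equiv\omega_i\pmod Q$ for some minuscule weight $\omega_i$. We have $2\omega_i\notin\Lambda$, and $\omega_i\in P_1$ because $r>1$. By \eqref{cond1}, $K_{2\mu}t_i\in Z(A)$. Assume that this element lies in $Z_\Fr(A)Z_\HC(A)$.

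The algebra $Z_\HC(A)$ is spanned by the elements $t(o_\nu)t^c$ with $\nu\in P'$ dominant, $c\in P_1$ and $2\nu+2c\in\Lambda$. For $c=\omega_i$ this condition forces $\nu\notin Q$. Compare coefficients of $t_i$ in $\bigoplus_cC\,t^c$. We find that the unit $K_{2\mu}$ lies in the ideal of the algebra $C$ generated by the $t(o_\nu)$ with $\nu\in P'\setminus Q$.

The ring $R[P']^W$ is a polynomial ring in the $o_{r\omega_j}$, and these are homogeneous for the grading by $P/Q$. So each such $o_\nu$ lies in the prime ideal $J=(o_{r\omega_1},\dots,o_{r\omega_n})$. Thus $t(J)$ generates the unit ideal of $C$.

By Lemma~\ref{skew}, setting all $y_k=0$ defines a homomorphism $\pi:C\to\bigoplus_{\lambda\in P}RK_\lambda$. By \eqref{tV}, $\pi\circ t$ is induced by $\nu\mapsto\zeta^{-(2\rho,\nu)}K_{-2\nu}$. It makes $\bigoplus_\lambda RK_\lambda$ an integral extension of $R[P']^W$. By lying over, $\pi(t(J))$ generates a proper ideal. This is a contradiction.
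\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec:C}

By \eqref{cond2}, $Z_\Fr(U^\ev)$ is, under $*$, a polynomial ring in $y_1,\dots,y_{2N}$ over $\bigoplus_{\mu\in P'}RK_{2\mu}$.

\begin{prop}\label{cell}
There is an isomorphism $Z_\Fr(U^\ev)\cong R[\Omega]$ with the following properties. It sends $y_k$ to a coordinate on the root subgroup of $-\beta_k'$. For $\mu\in P'$ it sends $\zeta^{-(2\rho,\mu)}K_{-2\mu}$ to the character $\mu$ of the factor $H'$. For $\chi\in R[P']^W$ it sends $t(\chi)$ to $\upsilon^*\chi$.
\end{prop}

\begin{proof}
It suffices to treat $R=R_0$. We work with operators on the complex vector space $L=\bigoplus L(\lambda)$, summed over dominant $\lambda\in P'$, that preserve each summand.

\smallskip\noindent\emph{Step 1: removing signs.}
We use Scheunert's twist \cite{Sc}. If $S$ is an operator of weight $\gamma\in Q'$, put $S^\sharp v=\sigma_0(\gamma,\mu-\lambda)Sv$ for $v\in L(\lambda)_\mu$. If $S'$ has weight $\delta\in Q'$, put $[S,S']_\zeta=SS'-\zeta^{(\gamma,\delta)}S'S$. By \eqref{sigma},
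\begin{equation}\label{sharp}
S^\sharp S'^\sharp=\sigma_0(\gamma,\delta)(SS')^\sharp,\qquad
[S^\sharp,S'^\sharp]=\sigma_0(\gamma,\delta)\,[S,S']_\zeta^\sharp .
\end{equation}

Put $X_k=\xi_k^{[r_{i_k}]}$. At a primitive $s$th root of unity, the Gaussian binomial coefficient $\binom{sm}{s}$ equals $m$. Hence
\begin{equation}\label{exp}
\xi_k^{[r_{i_k}m]}=X_k^m/m! .
\end{equation}
All other $\xi_k^{[p]}$ vanish on $L$ by Lemma~\ref{weights}.

\smallskip\noindent\emph{Step 2: the Lie algebra.}
Put $E_i=K_i^{-r_i}e_i^{(r_i)}$, $F_i=f_i^{(r_i)}$ and $\varepsilon_i=\zeta^{d_ir_i^2}=\pm1$. Let $h_i$ act on $L_\mu$ by the integer $m=(\mu,\alpha_i^\vee)/r_i$. We have $[E_i,F_j]_\zeta=K_i^{-r_i}[e_i^{(r_i)},f_j^{(r_j)}]$, which is zero for $i\ne j$. On $L_\mu$, by \cite[23.1.3]{Lu},
\[
e_i^{(r_i)}f_i^{(r_i)}=\sum_{s=0}^{r_i}\begin{bmatrix}r_im\\ s\end{bmatrix}_{\zeta^{d_i}}f_i^{(r_i-s)}e_i^{(r_i-s)} .
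\]
The coefficient is $0$ for $0<s<r_i$ and is $\varepsilon_i^{m-1}m$ for $s=r_i$. Since $K_i^{-r_i}$ acts on $L_\mu$ by $\varepsilon_i^m$, we get $[E_i,F_j]_\zeta=\delta_{ij}\varepsilon_ih_i$.

So $\varepsilon_iE_i^\sharp$, $F_i^\sharp$, $h_i$ satisfy the Chevalley relations of the complex simple Lie algebra $\mathfrak g'$ with root system $\Phi'$. The Serre relations follow from $\mathfrak{sl}_2$-theory in the finite-dimensional spaces $\operatorname{End}L(\lambda)$. Thus $\mathfrak g'$ acts on $L$.

As in \eqref{exp}, $f_i^{(p)}$ acts as zero or as a unit multiple of some $F_i^m/m!$. The same holds for $K_i^{-p}e_i^{(p)}$ and $E_i$. This has two consequences.
\begin{itemize}
\item[(a)] $L(\lambda)$ is the simple $\mathfrak g'$-module of highest weight $\lambda$. In particular, the enveloping algebra of $\mathfrak g'$ acts faithfully on $L$.
\item[(b)] If $u\in\cL^-$ has weight in $Q'$, then $u^\sharp$ lies in the Kostant $R_0$-form of the enveloping algebra of $\mathfrak n'_-$. If $u\in\cL^+$ has weight $\gamma\in Q'$, the same holds for $(K_{-\gamma}u)^\sharp$ and $\mathfrak n'_+$.
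\end{itemize}

\smallskip\noindent\emph{Step 3: root vectors.}
We claim that $X_k^\sharp$ is an $R_0^\times$-multiple of the Chevalley basis vector of weight $-\beta_k'$.

Let $\mathfrak c$ be the span of the iterated brackets $[\ ,\ ]_\zeta$ of the $E_j$ and $F_j$. By \eqref{sharp}, $\mathfrak c^\sharp=\mathfrak g'$. Conjugation by $T_i$ preserves this bracket. We show that it maps the generators into $\mathfrak c$.

We have $T_iF_i\doteq E_i$. Also $T_iE_i\doteq F_i$, since $K_i^{2r_i}$ acts trivially. Let $j\neq i$ and write $s_i\alpha_j'=\alpha_j'+m\alpha_i'$. Put $Y_s=(\operatorname{ad}F_i^\sharp)^sF_j^\sharp$, which is nonzero exactly for $s\le m$. By (b) and the PBW theorem,
\[
(T_iF_j)^\sharp=\sum_{s=0}^m\kappa_s(F_i^\sharp)^{m-s}Y_s\qquad(\kappa_s\in\C).
\]
Applying $T_i$ to $[E_i,F_j]_\zeta=0$ shows that this element commutes with $F_i^\sharp$. So $\sum_{s<m}\kappa_s(F_i^\sharp)^{m-s}Y_{s+1}=0$. By PBW, $\kappa_s=0$ for $s<m$. Hence $T_iF_j\in\mathfrak c$. The same argument gives $T_iE_j\in\mathfrak c$. Thus $T_i\mathfrak c\subset\mathfrak c$.

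For $k\le N$ we have $X_k\doteq T_{i_1}\cdots T_{i_{k-1}}F_{i_k}$ and $X_{N+k}\doteq T_{i_1}\cdots T_{i_{k-1}}E_{i_k}$. So every $X_k^\sharp$ lies in $\mathfrak g'$ and is $\eta_k$ times the Chevalley vector of its weight. By (b), $\eta_k\in R_0$. Conjugating the relation $[E_{i_k},F_{i_k}]_\zeta=\pm h_{i_k}$ shows that $[X_{N+k}^\sharp,X_k^\sharp]$ is a unit multiple of the coroot of $\beta_k'$. So $\eta_k\eta_{N+k}$ is a unit, which proves the claim.

\smallskip\noindent\emph{Step 4: the trace.}
Let $h$ be the $Z_\Fr(U^\ev)$-valued point of $H'$ with $\mu(h)=\zeta^{-(2\rho,\mu)}K_{-2\mu}$. By Step 3, the point
\[
g=\exp(y_{2N}X_{2N}^\sharp)\cdots\exp(y_1X_1^\sharp)\,h
\]
defines an isomorphism $\Spec Z_\Fr(U^\ev)\to\Omega$ over $R_0$. Expanding the exponentials gives
\[
\Tr_{L(\lambda)}(g)=\sum_{\mu,\bp}\zeta^{-(2\rho,\mu)}
\Tr_{L(\lambda)}\Big(\frac{(X^\sharp_{2N})^{p_{2N}}}{p_{2N}!}\cdots\frac{(X_1^\sharp)^{p_1}}{p_1!}1_\mu\Big)\,y^{*\bp}K_{-2\mu},
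\]
where $y^{*\bp}$ is the ordered monomial formed with $*$.

Only products of total weight zero contribute, and $S^\sharp=S$ in weight zero. By \eqref{sharp}, removing the symbols $\sharp$ changes the trace by a sign. Replacing $y^{*\bp}$ by $y^\bp$ produces the same sign, since $\wt X_k=-\wt y_k$. The signs cancel. By \eqref{exp}, \eqref{tV} and \eqref{tL}, we obtain $\Tr_{L(\lambda)}(g)=t(\ch L(\lambda))$. By (a), this is the last assertion of the proposition for a basis of $\Z[P']^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $U^\ev$, combine Proposition~\ref{cell} with Theorem~\ref{B}(i).

By \eqref{cond1}, $Z_\Fr(U)$ has the basis $y^\bp K_\lambda$ with $\wt y^\bp\in Q''$ and $\lambda\in P''$. The bicharacter $\sigma_0$ is trivial on $Q''\times Q''$. So $Z_\Fr(U)$ is obtained from the part of $Z_\Fr(U^\ev)$ with weights in $Q''$ by enlarging the Cartan lattice from $2P'$ to $P''$. That part is $R[\Omega]^\Gamma$; here we use that $-1\ne1$ in $R$ if $\ell$ is even. Hence $Z_\Fr(U)\cong R[\widetilde\Omega]^\Gamma$ as algebras over $R[P']^W$.

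Now apply Theorem~\ref{B}(i). Taking invariants commutes with the tensor product because $R[P]^W$ is free over $R[P']^W$.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{sec:D}

Let $R$ and $A$ be as in Theorem~\ref{D}(i), and put $Z=Z(A)$. The algebra $\gr A$ is a skew polynomial ring with some variables inverted. So it is a noetherian domain of finite global dimension. The same then holds for $A$ \cite[\S1.6, \S7.6]{MR}.

Let $\cE=\Z^{2N}\times\Lambda$ be the exponent lattice of the quantum torus obtained from $\gr A$ by inverting all $\bar x_k$. Let $\cE_0\subset\cE$ consist of the exponents of central monomials. Let $\varkappa$ be a common multiple of $\ell$ and the order of $\sigma$. Then $\varkappa\cE\subset\cE_0$.

By Theorem~\ref{A}, the elements $x_k^\varkappa$ and $K_{\varkappa\lambda}$ $(\lambda\in\Lambda)$ generate a central subalgebra $Z_0$. It is a polynomial ring over a Laurent polynomial ring, of dimension $2N+n$. By \eqref{grZ}, $\gr A$ and $\gr Z$ are free over $\gr Z_0$ on monomials indexed by $\cE/\varkappa\cE$ and $\cE_0/\varkappa\cE$ respectively. Lifting these bases shows that $A$ and $Z$ are free over $Z_0$ of the same ranks. So $Z$ is an affine domain, and $A$ and $\gr A$ have the same PI degree $D$, with
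\begin{equation}\label{degree}
D^2=[\cE:\cE_0].
\end{equation}
Since $2\rho\in\Lambda$, the element $t_1\cdots t_n$ lies in $Z$. Its symbol is
\begin{equation}\label{z0}
z_0\doteq\bar x_{2N}\cdots\bar x_1K_{-2\rho}.
\end{equation}

\subsection*{The center is normal and Gorenstein}
By \eqref{grZ}, $\gr Z$ is isomorphic to the algebra of the normal affine monoid $\Sigma=\cE_0\cap(\N^{2N}\times\Lambda)$. To see this, choose central Laurent monomials for a basis of $\cE_0$. The interior of $\Sigma$ consists of the elements whose first $2N$ coordinates are all positive. By \eqref{z0}, it is the translate of $\Sigma$ by the exponent of $z_0$.

The algebra of a normal affine monoid is normal. It is Gorenstein when the interior is a translate of the monoid (Hochster, Danilov, Stanley; see \cite[Ch.~6]{BrG}). Normality and finiteness of the self-injective dimension pass from $\gr Z$ to $Z$; see \cite[5.1.6]{MR} and \cite{LvO}.

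\subsection*{The non-Azumaya locus has codimension at least two}
First consider $\gr A$. Fix $k$ and invert the central elements $\bar x_j^\varkappa$ for $j\ne k$. By \eqref{z0}, the result is a polynomial ring in the central variable $z_0$ over a quantum torus whose parameters are roots of unity. Such a torus is Azumaya \cite[\S7]{DP}, and hence so is this localization. So at least two of the $\bar x_j^\varkappa$ vanish at every non-Azumaya point of $\gr A$. Since $\gr Z$ is finite over $\gr Z_0$, these points form a set of dimension at most $2N+n-2$.

We use the Artin--Procesi theorem in the following form \cite[\S\S13.6--13.7]{MR}. There is a multilinear polynomial $g_D$ such that, on any prime ring of PI degree $D$ that is finite over its center, the values of $g_D$ are central and their common zero set is the non-Azumaya locus.

Let $I\subset Z$ and $\bar I\subset Z(\gr A)=\gr Z$ be the ideals generated by the values of $g_D$ on $A$ and on $\gr A$. By multilinearity, $\bar I$ is generated by values on homogeneous elements, and each nonzero such value is the symbol of a value on $A$. So $\bar I\subset\gr I$. By \cite[6.5.6]{MR},
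\[
\dim Z/I\le\dim(\gr Z/\gr I)\le\dim(\gr Z/\bar I)\le\dim Z-2 .
\]

\subsection*{The Azumaya locus is the smooth locus}
Let $\mathfrak m$ be a maximal ideal of $Z$. Suppose that $A_{\mathfrak m}$ is Azumaya. Then it is free over $Z_{\mathfrak m}$. A finite projective resolution of $A/\mathfrak mA$ over $A$ then shows that $Z/\mathfrak m$ has finite projective dimension over $Z_{\mathfrak m}$. So $Z_{\mathfrak m}$ is regular.

Conversely, suppose that $Z_{\mathfrak m}$ is regular. Since $A$ is free over $Z_0$, the module $A_{\mathfrak m}$ is maximal Cohen--Macaulay over $Z_{\mathfrak m}$. By the Auslander--Buchsbaum formula it is free. So the natural map
\[
A_{\mathfrak m}\otimes_{Z_{\mathfrak m}}A_{\mathfrak m}^{\mathrm{op}}\to\operatorname{End}_{Z_{\mathfrak m}}(A_{\mathfrak m})
\]
is a map between free modules of equal rank. Its determinant vanishes only on a set of codimension at least two. By Krull's principal ideal theorem the determinant is a unit, so $A_{\mathfrak m}$ is Azumaya. This proves (i).

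\subsection*{Proof of (ii)}
Let $\cE_1$ be the group of $(\bu,\nu)\in\cE$ for which some $c\in P$ satisfies $u_k\equiv c_{i_k}\pmod{r_{i_k}}$ for all $k$. This $c$ is unique modulo $P'$, and
\[
[\cE:\cE_1]=\Big(\prod_{\alpha>0}r_\alpha\Big)^2\Big/[P:P'] .
\]
We describe $\cE_0$ inside $\cE_1$ using \eqref{symb}. It is enough to consider $\bu\in\N^{2N}$, since all the subgroups involved contain $\varkappa\cE$.

For $U^\ev$, condition \eqref{cond2} shows that $\cE_0$ is the kernel of the surjection $\cE_1\to2P/2P'$ given by $(\bu,\nu)\mapsto\nu+2c$. So $D=\prod_{\alpha>0}r_\alpha$ by \eqref{degree}.

For $U^\Lambda$ with $Q\subset\Lambda$, put $Q_\Lambda=\{\gamma\in Q':\zeta^{(\gamma,\Lambda)}=1\}$. By \eqref{cond1}, $\cE_0$ is the kernel of the surjection
\[
\cE_1\to Q'/Q_\Lambda\times(\Lambda+2P+P'')/P'',\qquad
(\bu,\nu)\mapsto\Big(\sum_ku_k\beta_k,\ \nu+2c\Big).
\]
The right kernel of the pairing $\zeta^{(\ ,\ )}$ on $Q'\times P$ is $\bigoplus_i\Z\gcd(2,\ell_i)\,\omega_i=2P+P''$. So the first factor has order $m_\Lambda$. The second has order $m_\Lambda[2P:2P']$. By \eqref{degree}, $D=m_\Lambda\prod_{\alpha>0}r_\alpha$.

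\subsection*{Proof of (iii)}
Both $H/W$ and $H'/W$ are affine $n$-spaces. So $X$ is cut out of the smooth variety $\Omega\times H/W$ by the $n$ equations $\upsilon(g)=\varphi(s)$, and it has codimension $n$. By the Jacobian criterion, $X$ is smooth at $(g,s)$ if and only if \eqref{trans} holds. Now apply (i).

If $g$ is regular, then $d\upsilon_g$ is surjective. This is Steinberg's criterion \cite[\S8]{St}, which holds for simply connected groups in every characteristic.

\subsection*{Proof of (iv)}
First let $\ell$ be odd. Then $\Gamma=1$, $P''=P'$ and $P=2P+P'$. By Theorem~\ref{A}, $Z(U^{2P})=Z(U^\ev)$ as algebras. So by (i), the Azumaya locus of $U^{2P}$ is the smooth locus of $X$. The algebra $U$ is obtained from $U^{2P}$ by adjoining the central elements $K_\mu$ with $\mu\in P'$. It is thus the base change of $U^{2P}$ along the faithfully flat map $Y\to X$. Its Azumaya locus is therefore the preimage of the smooth locus of $X$, as claimed.

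Now let $\ell$ be even. Then the characteristic is not $2$, so $Y\to X$ is \'etale and $Y$ is normal. The group $\Gamma$ permutes the components of $Y$ transitively, because $Y/\Gamma$ is irreducible. It also preserves each component, because it lies in a torus acting on $Y$. So $Y$ is irreducible.

A nontrivial element of $\Gamma$ acts by $-1$ on both $y_k$ and $y_{N+k}$ for some $k\le N$. Since $Y$ is finite over $\widetilde\Omega$, its fixed locus has codimension at least two. So $Y\to Y/\Gamma$ is \'etale in codimension one. By Zariski--Nagata purity, it is \'etale over the whole smooth locus of $Y/\Gamma$. Hence every point above that locus is a smooth point of $Y$ with trivial stabilizer. Conversely, a smooth point of $Y$ with trivial stabilizer has smooth image in $Y/\Gamma$.

Finally, a point of $Y$ is smooth if and only if its image in $X$ is smooth. Together with (i) and (iii), this proves (iv). \qed

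\end{document}
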